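\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Sym}{Sym}
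\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{ch}

\title[Mozgovoy's conjecture on twisted Higgs bundles]{Mozgovoy's conjecture on the motives of twisted Higgs moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Mozgovoy's conjectural formula for the motivic class of the moduli space of twisted Higgs bundles, in every rank and on every complex curve of genus at least two. Using integral Hodge structures, we also show that the completed Grothendieck ring of varieties is not a $\lambda$-ring, and that the formula becomes false if its plethystic logarithm is computed with symmetric powers of varieties.
\end{abstract}
\maketitle
\tableofcontents

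\section{Introduction}
Let $K_0(\Var_\CC)$ be the Grothendieck ring of complex varieties, let $\LL$ be the class of the affine line, and put
\[
\cM\coloneqq K_0(\Var_\CC)[\LL^{-1}].
\]
The classes $[X]\LL^{-j}$ with $\dim X-j\leq m$ span a subgroup $F_m\subset\cM$, and we write $\hM\coloneqq\varprojlim_m\cM/F_{-m}$ for the completion. The ring $\cM$ maps to the Grothendieck ring $K_0(\Chow)$ of Chow motives with rational coefficients, and $\hM$ maps to its dimensional completion $\widehat K_0(\Chow)$.

Formulas for the classes of moduli spaces in these rings are often written in the following language.

\begin{definition}\label{def: lambda}
Let $R$ be a commutative ring.
\begin{enumerate}
\item A \textit{pre-$\lambda$-structure} on $R$ assigns to every $x\in R$ a series $\sigma_u(x)=1+xu+\sigma^2(x)u^2+\cdots$, such that $\sigma_u(x+y)=\sigma_u(x)\sigma_u(y)$. It extends to $R((t))$ by the rule $\sigma^n(xt^k)=\sigma^n(x)t^{nk}$.
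\item The \textit{plethystic logarithm} $\Log$ is the inverse of the bijection
\[
\sum_{r\geq1}x_rT^r\longmapsto\prod_{r\geq 1}\sigma_{T^r}(x_r),\qquad x_r\in R((t)).
\]
\item We call $R$ a \textit{$\lambda$-ring} if $\sigma^n(1)$, $\sigma^n(xy)$ and $\sigma^n(\sigma^m(x))$ are given by the same universal polynomials as for symmetric powers of representations. One of these identities is
\begin{equation}\label{eq: lambda identity}
\sigma^2(xy)=\sigma^2(x)\sigma^2(y)+(x^2-\sigma^2(x))(y^2-\sigma^2(y)).
\end{equation}
\end{enumerate}
\end{definition}

Symmetric powers make $K_0(\Chow)$ a $\lambda$-ring \cite{Hei07}. They also define a pre-$\lambda$-structure on $\cM$, with $\sigma^n([X]\LL^j)=[\Sym^nX]\LL^{nj}$ \cite{Got01,Eke25}.

Let $C$ be a smooth connected projective complex curve of genus $g\geq2$, with zeta function $Z_C(t)\coloneqq\sum_n[\Sym^nC]t^n$. Let $N$ be a line bundle on $C$ of degree $2g-2+p$, where $p>0$. For coprime integers $r\geq1$ and $d$, we denote by $M_N(r,d)$ the moduli space of stable pairs $(E,\theta)$, where $E$ is a vector bundle of rank $r$ and degree $d$ and $\theta\colon E\to E\otimes N$ \cite{Nit91}.

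For a box $s$ of a partition $\lambda$, write $a=a(s)$ and $l=l(s)$ for its arm and leg lengths. Set
\begin{equation}\label{eq: hook product}
\mathcal H_\lambda(t)\coloneqq\prod_{s\in\lambda}\bigl(-t^{a-l}\LL^{a}\bigr)^p\,t^{(1-g)(2l+1)}\,Z_C\bigl(t^{a+l+1}\LL^{a}\bigr),
\end{equation}
and define Laurent series $H_r(t)$ by
\begin{equation}\label{eq: definition of H}
\sum_{r\geq1}H_r(t)T^r=(1-t)(1-\LL t)\Log\Bigl(\sum_\lambda\mathcal H_\lambda(t)T^{|\lambda|}\Bigr).
\end{equation}
We write $H_r^{\mathrm{mot}}$ when the logarithm is taken over $K_0(\Chow)$, and $H_r^{\mathrm{var}}$ when it is taken over $\cM$. Finally, let $e(r)\coloneqq(g-1)r^2+p\binom{r+1}{2}$. Mozgovoy arrived at the following prediction by solving the ADHM recursion of Chuang--Diaconescu--Pan \cite{CDP11}.

\begin{conjecture}\cite[Conjecture 3]{Moz12}\label{conj: Mozgovoy}
The series $H_r^{\mathrm{mot}}(t)$ is a Laurent polynomial, and
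\[
[M_N(r,d)]=(-1)^{pr}\LL^{e(r)}H_r^{\mathrm{mot}}(1)\in\widehat K_0(\Chow).
\]
\end{conjecture}

The analogue of Conjecture \ref{conj: Mozgovoy} for numbers of points over finite fields is a theorem of Mozgovoy--O'Gorman \cite{MO22}, which builds on \cite{Sch16,MS20,Mel20}. For motives, Alfaya--Oliveira computed the left-hand side in ranks $2$ and $3$ \cite{AO24}. Their expressions were compared with the right-hand side by computer in \cite{Alf22,SAP25}, which confirmed the conjecture for $r\leq3$ and a finite range of $g$ and $p$. For ordinary Higgs bundles, where $N=\omega_C$, the motivic classes were determined in \cite{FSS18}; see also \cite{Li25}.

Our first result proves the conjecture in all ranks. It also lifts the formula from motives to varieties. The series \eqref{eq: definition of H} can be computed universally over the representation ring $\cA$ of $\GSp_{2g}$. This gives a Laurent polynomial $H_r^{\mathrm{univ}}$, and each curve determines a ring homomorphism $\ev_C\colon\cA\to\cM$ (see Section \ref{sec: curve ring}).

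\begin{theorem}[See Theorem \ref{thm: main}]\label{thm: main intro}
For all $C$, $N$, $r$ and $d$ as above, we have
\[
[M_N(r,d)]=(-1)^{pr}\LL^{e(r)}\ev_C\bigl(H_r^{\mathrm{univ}}(1)\bigr)\in\hM.
\]
In particular, Conjecture \ref{conj: Mozgovoy} holds.
\end{theorem}

If $\hM$ were a $\lambda$-ring, we could replace $\ev_C(H_r^{\mathrm{univ}})$ by $H_r^{\mathrm{var}}$ in this statement. Larsen--Lunts showed that $K_0(\Var_\CC)$ is not a $\lambda$-ring \cite{LL04}, but their invariant vanishes on $\LL$ and so gives no information about $\cM$ or $\hM$. In \cite{FSS24,Li25}, the issue is avoided by passing to the largest quotient that is a $\lambda$-ring. Our second result shows that this quotient is proper, and that the difference is visible in rank two.

\begin{theorem}[See Theorem \ref{thm: failure}]\label{thm: failure intro}
The ring $\hM$ is not a $\lambda$-ring, and neither are $\cM$ and the Grothendieck ring of stacks. Moreover, if $C$ is very general, then $H_2^{\mathrm{var}}(t)$ is not a Laurent polynomial over $\hM$.
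\end{theorem}

\subsection*{Main ingredients of the proofs}
Theorem \ref{thm: main intro} rests on the point count of \cite{MO22} and on the recursion of Garc\'ia-Prada--Heinloth \cite{GH13}, which places $[M_N(r,d)]$ in the closure of $\ev_C(\cA)$. What we add is the passage from these two results to an identity of classes. For a very general curve, Hodge theory shows that $\ev_C$ is strict for the dimension filtration, so that the class comes from a single element of $\cA$. Counting points identifies this element, and specialisation extends the identity to all curves.

Rational cohomology cannot detect the failures in Theorem \ref{thm: failure intro}. We use instead the realisation of $\hM$ in the Grothendieck group of integral Hodge structures with respect to direct sums \cite{Eke25,Efi18}. Meinsma observed that the order of the group gluing the algebraic and transcendental parts of a Hodge structure is a numerical invariant of this realisation \cite{Mei25}. We need a variant in which the two parts are the eigenlattices $H_\pm$ of an involution $\tau$ in a Hodge group:
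\[
G_\tau(H)\coloneqq\frac{H}{H_+\oplus H_-}.
\]
The involution need not come from an automorphism of a variety. For a suitable $\tau$, these groups vanish for all products of symmetric powers of $C$, but not for the Hilbert square of the Jacobian $J$. It follows that $[\Sym^2J]$ does not lie in $\ev_C(\cA)$, although $[J]$ does. A similar parity phenomenon underlies the non-maximality of involutions on Hilbert schemes of surfaces in \cite{BFGK25}.

\subsection*{Open problems}
We do not treat curves of genus $0$ and $1$. Also, the recursion of \cite{GH13} involves infinite sums, so our proof needs the completion.

\begin{question}
Does the identity of Theorem \ref{thm: main intro} already hold in $\cM$?
\end{question}

The involution $\tau$ exists because the Hodge group of a very general Jacobian is large. This leaves the following case open.

\begin{question}
Is there a curve of genus $g\geq2$ for which $H_2^{\mathrm{var}}(t)$ is a Laurent polynomial?
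\end{question}

\section{Hodge structures and the completed Grothendieck ring}
This section sets up the two realisations that we use. For background on $\hM$ we refer to \cite{Eke25}. All Hodge structures are assumed to be polarisable.

\subsection{The subring generated by a curve}\label{sec: curve ring}
Let $\cA$ be the subring of $\Z[q^{\pm1},\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}]$ fixed by the permutations of the $\alpha_i$ and by the substitutions $\alpha_i\mapsto q\alpha_i^{-1}$. It is the representation ring of $\GSp_{2g}$, with $q$ the similitude character, and hence a $\lambda$-ring. Write
\[
P(t)=\sum_{k=0}^{2g}c_kt^k\coloneqq\prod_{i=1}^g(1-\alpha_it)(1-q\alpha_i^{-1}t),\qquad Z(t)\coloneqq\frac{P(t)}{(1-t)(1-qt)}.
\]
Then $\cA$ is the polynomial ring $\Z[q^{\pm1}][c_1,\dots,c_g]$, and $c_{2g-k}=q^{g-k}c_k$.

By \cite{Kap00}, the series $P_C(t)\coloneqq(1-t)(1-\LL t)Z_C(t)$ is a polynomial of degree $2g$ whose coefficients have the same symmetry, with $\LL$ in place of $q$. So there is a unique ring homomorphism
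\[
\ev_C\colon\cA\longrightarrow\cM,\qquad q\longmapsto\LL,\quad Z(t)\longmapsto Z_C(t).
\]
Its image is the subring generated by $\LL^{\pm1}$ and the classes $[\Sym^nC]$. We define $H_r^{\mathrm{univ}}\in\cA((t))$ by \eqref{eq: hook product} and \eqref{eq: definition of H}, with $q$ and $Z$ in place of $\LL$ and $Z_C$.

\begin{lemma}\label{lem: evaluation}
Let $J$ be the Jacobian of $C$.
\begin{itemize}
\item[(i)] We have $\ev_C(P(1))=[J]$.
\item[(ii)] The composition $\cA\to\cM\to K_0(\Chow)$ sends $H_r^{\mathrm{univ}}$ to $H_r^{\mathrm{mot}}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For large $n$, the variety $\Sym^nC$ is a Zariski locally trivial $\mathbb P^{n-g}$-bundle over $J$. The coefficient of $t^n$ in $P_C(t)/(1-t)=(1-\LL t)Z_C(t)$ is therefore
\[
P_C(1)=[\Sym^nC]-\LL[\Sym^{n-1}C]=[J].
\]

(ii) Consider the elements of $\cA$ at which the composition commutes with $\sigma_u$. Since source and target are $\lambda$-rings, they form a subring closed under all $\sigma^n$. This subring contains $q^{\pm1}$. It also contains $1+q+c_1$, because $\sigma_u(1+q+c_1)=Z(u)$. Hence it contains the coefficients of $Z$ and equals $\cA$. Thus the composition commutes with $\Log$.
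\end{proof}

\begin{definition}
We call $C$ \textit{generic} if its moduli point lies over the generic point of the moduli space of curves over $\Q$, and the Mumford--Tate group of $H^1(C,\Q)$ is $\GSp_{2g}$.
\end{definition}

A very general curve is generic. For $a\in\cA$, let $\deg a$ be the largest total degree of a monomial in $q,\alpha_1,\dots,\alpha_g$ occurring in $a$, with $\deg 0=-\infty$.

\begin{lemma}\label{lem: strictness}
\leavevmode
\begin{itemize}
\item[(i)] If $\deg a\leq m$, then $\ev_C(a)\in F_m$.
\item[(ii)] Suppose that $C$ is generic, and that the image of $x\in\cM$ in $\hM$ lies in the closure of $\ev_C(\cA)$. Then $x=\ev_C(a)$ in $\hM$ for some $a\in\cA$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $k\leq g$, the part of $c_k$ of top degree is, up to sign, the $k$-th elementary symmetric polynomial in the $\alpha_i$. These polynomials and $q$ are algebraically independent. So $a$ is an integral combination of monomials $q^jc_1^{n_1}\cdots c_g^{n_g}$ with $j+\sum_kkn_k\leq m$. The claim follows, since $\ev_C(c_k)\in F_k$ by the definition of $P_C$.

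(ii) Let $\chi\colon\cM\to K_0(\HS_\Q)$ be the Euler characteristic of compactly supported cohomology. Its target is the free abelian group on the simple rational Hodge structures. If $y\in F_m$, then every simple Hodge structure occurring in $\chi(y)$ has $h^{i,j}=0$ for $i>m$.

Since $C$ is generic, the irreducible representations of $\GSp_{2g}$ define pairwise non-isomorphic simple Hodge structures. The map $\chi\circ\ev_C$ identifies $\cA$ with the subgroup that they span. Under this identification the $\alpha_i$ correspond to $H^{1,0}(C)$ and $q$ to $\Q(-1)$, so a monomial of total degree $i$ has Hodge type $(i,j)$ for some $j$. Let $\chi'\colon\cM\to\cA$ be $\chi$ followed by the projection that discards all other simple Hodge structures. Then $\chi'\circ\ev_C$ is the identity, and $\deg\chi'(y)\leq m$ for $y\in F_m$.

Put $a\coloneqq\chi'(x)$. For each $m$, choose $a_m\in\cA$ with $x-\ev_C(a_m)\in F_{-m}$. Applying $\chi'$ gives $\deg(a-a_m)\leq-m$. By (i), we obtain $x-\ev_C(a)\in F_{-m}$ for every $m$.
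\end{proof}

\subsection{The gluing group of an involution}\label{sec: gluing}
Let $A$ be a complex abelian variety. Let $\cT$ be the Tannakian category of rational Hodge structures generated by $H^1(A,\Q)$; it contains $\Q(1)$. The Hodge group of $A$ acts on the objects of $\cT$, compatibly with morphisms and tensor products, and it acts trivially on $\Q(1)$.

\begin{definition}\label{def: splitting involution}
A \textit{splitting involution} for $A$ is a rational point $\tau$ of its Hodge group such that $H^1(A,\Z)$ is the direct sum of two non-zero subgroups on which $\tau$ acts by $1$ and by $-1$, respectively.
\end{definition}

We will use two examples. If $A$ is the Jacobian of a generic curve, its Hodge group is $\Sp_{2g}$. Since $g\geq2$, we can take $\tau$ to be $-1$ on one pair of vectors of a symplectic basis of $H^1(A,\Z)$ and $1$ on the other pairs. If $A$ is a product of two non-isogenous elliptic curves without complex multiplication, its Hodge group is $\SL_2\times\SL_2$, and we can take $\tau=(1,-1)$.

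Fix a splitting involution $\tau$. Every rational Hodge structure decomposes uniquely as $V'\oplus V''$, where $V'\in\cT$ and $V''$ has no simple summand in $\cT$. We extend the action of $\tau$ by letting it act trivially on $V''$. The extended action commutes with all morphisms of Hodge structures and with Tate twists.

\begin{definition}
For a torsion-free integral Hodge structure $H$, put $H_\pm\coloneqq\{x\in H\mid\tau x=\pm x\}$. The \textit{gluing group} of $H$ with respect to $\tau$ is the finite group
\[
G_\tau(H)\coloneqq H/(H_+\oplus H_-).
\]
For a smooth projective variety $X$, we put
\[
\gamma_k(X)\coloneqq\bigl|G_\tau\bigl(H^k(X,\Z)/\mathrm{torsion}\bigr)\bigr|.
\]
\end{definition}

The next lemma is the analogue for $G_\tau$ of the invariance of gluing groups proved in \cite{Mei25}.

\begin{lemma}\label{lem: gamma}
For each $k\in\Z$, there is a group homomorphism $\gamma_k\colon\hM\to\Q^\times$ such that $\gamma_k([X]\LL^{-j})=\gamma_{k+2j}(X)$ for all smooth projective $X$.
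\end{lemma}
\begin{proof}
The functor $G_\tau$ preserves direct sums and is unchanged by Tate twists. Let $X'$ be the blow-up of $X$ in a smooth centre $Y$, with exceptional divisor $D$. The blow-up formula gives an isomorphism of integral Hodge structures
\[
H^k(X',\Z)\oplus H^k(Y,\Z)\simeq H^k(X,\Z)\oplus H^k(D,\Z).
\]
By Bittner's presentation \cite{Bit04}, $\gamma_k$ extends to a homomorphism on $K_0(\Var_\CC)$. The K\"unneth formula for $X\times\mathbb P^1$ gives $\gamma_k(\LL x)=\gamma_{k-2}(x)$, so $\gamma_k$ extends to $\cM$. By resolution of singularities, $F_m$ is spanned by classes $[X]\LL^{-j}$ with $X$ smooth projective and $\dim X-j\leq m$. Hence $\gamma_k$ is trivial on $F_m$ as soon as $2m<k$, and it extends to $\hM$.
\end{proof}

Let us call a smooth projective variety $X$ \textit{$\tau$-split} if its rational cohomology lies in $\cT$ and the ring $H^*(X,\Z)/\mathrm{torsion}$ is generated by eigenvectors of $\tau$. For example, $A$ is $\tau$-split. If $A$ is the Jacobian of $C$, then $\Sym^nC$ is $\tau$-split too. Indeed, its integral cohomology ring is generated by $H^1(C,\Z)$ and a divisor class \cite{Mac62}, and $\tau$ fixes divisor classes.

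\begin{lemma}\label{lem: split}
Each $\gamma_k$ is trivial on the subring of $\hM$ generated by $\LL^{\pm1}$ and the classes of $\tau$-split varieties.
\end{lemma}
\begin{proof}
A product of $\tau$-split varieties is $\tau$-split by the K\"unneth formula. So the subring is spanned by the classes $[X]\LL^j$ with $X$ $\tau$-split. For such $X$, the involution $\tau$ is a ring automorphism of $H^*(X,\Q)$. Thus $H^*(X,\Z)/\mathrm{torsion}$ is spanned by eigenvectors, and all its gluing groups vanish.
\end{proof}

\subsection{Symmetric squares of abelian varieties}
We keep the notation of Section \ref{sec: gluing}.

\begin{proposition}\label{prop: symmetric square}
If $\tau$ is a splitting involution for $A$, then
\[
\gamma_4([\Sym^2A])\neq1.
\]
\end{proposition}
\begin{proof}
Let $n=\dim A$, and let $B$ be the blow-up of $A\times A$ along the diagonal, with exceptional divisor $D$. The Hilbert square $A^{[2]}$ is the quotient of $B$ by the exchange of factors. We write $\pi\colon B\to A^{[2]}$ for this double cover, which is ramified along $D$. We have
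\[
[A^{[2]}]=[\Sym^2A]+[A](\LL+\dots+\LL^{n-1}).
\]
By Lemma \ref{lem: split}, it is enough to show that $\gamma_4(A^{[2]})\neq1$. The rational cohomology groups of $B$ and $A^{[2]}$ lie in $\cT$, and $\pi^*$ is injective on rational cohomology.

We first construct some integral classes. For $a\in H^2(A,\Z)$, let $a',a''\in H^2(B,\Z)$ be its pull-backs along the two projections, so that $a'D=a''D$. Take a topological line bundle on $B$ with first Chern class $a'$, and let $\xi_a\in K^0(A^{[2]})$ be its push-forward in topological $K$-theory. The exact sequence
\[
0\to T_B\to\pi^*T_{A^{[2]}}\to\cO_D(2D)\to0
\]
shows that the relative tangent class of $\pi$ is $[\cO(D)]-[\cO(2D)]$, whose Todd class is $(1+e^{-D})/2$. The Riemann--Roch theorem of \cite{AH59} now gives
\[
\pi^*\ch(\xi_a)=(e^{a'}+e^{a''})\,\frac{1+e^{-D}}2=e^{a'}+e^{a''-D}.
\]
So the integral class $z_a\coloneqq c_2(\xi_a)$ satisfies
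\begin{equation}\label{eq: z}
\pi^*z_a=a'a''-a'D.
\end{equation}

Choose a basis $x_1,\dots,x_{2n}$ of $H^1(A,\Z)$ with $\tau x_1=x_1$ and $\tau x_2=-x_2$. Put $a_i\coloneqq x_{2i-1}x_{2i}$. Then
\[
\tau a_1=-a_1,\qquad a_1^2=0,\qquad\int_Aa_1\cdots a_n=\pm1.
\]
Let $z_+\coloneqq\frac12(z_{a_1}+\tau z_{a_1})$. Since $\tau$ fixes $D$, equation \eqref{eq: z} gives $\pi^*z_+=a_1'a_1''$. Moreover, $a_1'a_1''D=(a_1')^2D=0$. Therefore
\[
\int_{A^{[2]}}z_+\,z_{a_2}\cdots z_{a_n}=\frac12\int_B\prod_{i=1}^na_i'a_i''=\frac12\Bigl(\int_Aa_1\cdots a_n\Bigr)^2=\frac12.
\]
Hence $z_+$ is not integral. This means that $z_{a_1}$ is not a sum of integral eigenvectors of $\tau$, so it defines a non-zero element of the gluing group.
\end{proof}

\section{The formula for twisted Higgs bundles}
We now prove the two theorems of the introduction, beginning with the formula itself. Throughout this section, we write $M\coloneqq M_N(r,d)$.

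\begin{theorem}\label{thm: main}
Let $C$ be a smooth connected projective complex curve of genus $g\geq2$, let $N$ be a line bundle of degree $2g-2+p$ with $p>0$, and let $r$ and $d$ be coprime. Then $H_r^{\mathrm{univ}}$ is a Laurent polynomial, and
\begin{equation}\label{eq: main}
[M]=(-1)^{pr}\LL^{e(r)}\ev_C\bigl(H_r^{\mathrm{univ}}(1)\bigr)\in\hM.
\end{equation}
Consequently, Conjecture \ref{conj: Mozgovoy} holds.
\end{theorem}

We will prove \eqref{eq: main} for generic curves and then specialise. The two results that we quote are the following.

\begin{theorem}\cite{MO22}\label{thm: MO}
The series $H_r^{\mathrm{univ}}$ lies in $\cA[t^{\pm1}]$. Put
\[
b\coloneqq(-1)^{pr}q^{e(r)}H_r^{\mathrm{univ}}(1)\in\cA.
\]
For a smooth, projective, geometrically connected curve of genus $g$ over a finite field, with a line bundle of degree $2g-2+p$, the number of rational points of the moduli space of stable twisted Higgs bundles of coprime rank $r$ and degree $d$ is the value of $b$ at the Frobenius endomorphism of $H^1$.
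\end{theorem}

In \cite{MO22}, the generating series is written in variables $q$, $z$ and $\alpha_i$. The substitution $(q,z)\mapsto(qt,t^{-1})$ turns it into the series used here.

A \textit{chain} on $C$ is a sequence of maps of vector bundles $V_k\to\dots\to V_0$. For real numbers $\beta_0,\dots,\beta_k$, the notion of $\beta$-semistability is defined by the slope
\[
\frac{\sum_i(\deg V_i+\beta_i\operatorname{rk}V_i)}{\sum_i\operatorname{rk}V_i}.
\]

\begin{theorem}\cite{GH13}\label{thm: GH}
Suppose that $\beta_i-\beta_{i-1}>2g-2$ for all $i$. Then the class in $\hM$ of the stack of $\beta$-semistable chains with given ranks and degrees lies in the closed subring generated by $\LL^{\pm1}$, $[J]$ and the classes $[\Sym^nC]$.
\end{theorem}

We recall how chains describe $M$; see \cite{GHS14} for $N=\omega_C$ and \cite{AO24} for the twisted case. The obstruction space at a point $(E,\theta)$ of $M$ is dual to the space of morphisms of pairs $(E,\theta)\to(E,\theta)\otimes\omega_CN^{-1}$. It vanishes by stability, so $M$ is smooth. The group $\mathbb G_m$ acts on $M$ by scaling $\theta$. The Hitchin map is proper \cite{Nit91}, and it is equivariant for a linear action with positive weights on its target. Thus the fixed locus is smooth and projective, and every orbit has a limit at $0$. Let $Y_i$ be the components of the fixed locus, and let $n_i$ be the rank of the part of the normal bundle of $Y_i$ of positive weight. The Bia\l ynicki-Birula decomposition gives
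\begin{equation}\label{eq: BB}
[M]=\sum_i\LL^{n_i}[Y_i].
\end{equation}

\begin{lemma}\label{lem: closure}
The class $[M]\in\hM$ lies in the closure of $\ev_C(\cA)$.
\end{lemma}
\begin{proof}
A fixed point has the form $E=E_0\oplus\dots\oplus E_k$ with $\theta(E_i)\subset E_{i-1}\otimes N$. The bundles $V_i\coloneqq E_i\otimes N^{-i}$ form a chain, and stability of $(E,\theta)$ is equivalent to $\beta$-stability of this chain for $\beta_i=i\deg N$. So the fixed locus is a finite disjoint union of moduli spaces of $\beta$-stable chains. Since $r$ and $d$ are coprime, semistable chains of these types are stable, and the moduli spaces are fine. The class of each of them is therefore $\LL-1$ times the class of the corresponding stack. As $\deg N>2g-2$, the claim follows from \eqref{eq: BB}, Theorem \ref{thm: GH} and Lemma \ref{lem: evaluation}(i).
\end{proof}

\begin{lemma}\label{lem: generic case}
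If $C$ is generic, then $[M]=\ev_C(b)$ in $\hM$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem: closure} and \ref{lem: strictness}(ii), there is an element $a\in\cA$ with $[M]=\ev_C(a)$ in $\hM$. We show that $a=b$.

Choose $m$ such that every monomial $q^j\alpha_1^{k_1}\cdots\alpha_g^{k_g}$ of $b-a$ satisfies $j+\frac12\sum_ik_i>-m$. Since $[M]-\ev_C(a)\in F_{-m}$, we have a relation
\[
[M]-\ev_C(a)=\sum_\nu\pm[X_\nu]\LL^{-j_\nu}\in\cM,\qquad\dim X_\nu-j_\nu\leq-m.
\]
After multiplication by a power of $\LL$, it follows from finitely many scissor relations. We can therefore spread it out, together with $C$, $N$ and the moduli space $M$, over a finitely generated subring $R\subset\CC$. We may assume that $R$ is smooth over $\Z[1/2]$, and that the fibres of the model of $X_\nu$ have dimension at most $\dim X_\nu$.

Let $s$ be a closed point of $\Spec R$, whose residue field has $Q$ elements. Let $\Fr_s\in\GSp_{2g}(\Q_2)$ be the Frobenius on the first $2$-adic cohomology group of the curve over $s$. Count points over the extension of degree $n$ of the residue field. By Theorem \ref{thm: MO}, we obtain
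\[
(b-a)(\Fr_s^n)=O(Q^{-mn})\qquad\text{as }n\to\infty.
\]
The left-hand side is a finite sum $\sum_\mu w_\mu\mu^n$, with integers $w_\mu$ and distinct complex numbers $\mu$. By the Riemann hypothesis for curves and the choice of $m$, we have $|\mu|>Q^{-m}$ for all $\mu$. The estimate says that the rational function $\sum_\mu w_\mu/(1-\mu u)$ has no pole in the disc $|u|<Q^m$. Hence all $w_\mu$ vanish, and $(b-a)(\Fr_s)=0$.

By the Chebotarev density theorem, the regular class function $b-a$ vanishes on the image of $\pi_1(\Spec R)$ in $\GSp_{2g}(\Q_2)$. Since $C$ is generic, $\Spec R_\Q$ dominates the moduli space of curves, so this image contains an open subgroup of $\Sp_{2g}(\Z_2)$. The similitude character takes infinitely many values on it. The image is therefore Zariski dense, and $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Polynomiality is part of Theorem \ref{thm: MO}. Let $(C,N)$ be arbitrary, and let $K\coloneqq\bigcup_n\CC((s^{1/n}))$. Choose a deformation $\mathcal C$ of $C$ over $\CC[[s]]$ whose generic fibre lies over the generic point of the moduli space of curves. Such a deformation is obtained by substituting $3g-3$ algebraically independent power series for \'etale coordinates on the moduli stack. Since $H^2(C,\cO_C)=0$, the line bundle $N$ extends to a line bundle $\mathcal N$ on $\mathcal C$. Let $\mathbf M$ be the relative moduli space of stable pairs.

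The field $K$ is algebraically closed, of characteristic zero and of the cardinality of $\CC$. Any embedding into $\CC$ of a finitely generated subfield of $K$ therefore extends to an isomorphism $K\simeq\CC$. In particular, there is such an isomorphism carrying $\mathcal C_K$ to a generic curve. By Lemma \ref{lem: generic case}, we have
\begin{equation}\label{eq: over K}
[\mathbf M_K]=\ev_{\mathcal C_K}(b)
\end{equation}
in the completed Grothendieck ring of $K$-varieties.

We use the motivic volume of \cite{NS19}. This is a ring homomorphism $\Vol\colon K_0(\Var_K)\to K_0(\Var_\CC)$. If a smooth projective variety $X$ has a strictly semistable proper model whose special fibre has components $D_i$, then
\[
\Vol([X])=\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}[D_I^\circ],\qquad D_I^\circ\coloneqq\bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i.
\]
Thus $\Vol$ sends the generic fibre of a smooth projective family to its special fibre, and it fixes $\LL$. By semistable reduction, it preserves the dimension filtration, so it extends to the completions.

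The relative symmetric powers of $\mathcal C$ are smooth and projective, so $\Vol(\ev_{\mathcal C_K}(b))=\ev_C(b)$. The scheme $\mathbf M$ is smooth over $\CC[[s]]$, because the obstruction spaces vanish. Its $\mathbb G_m$-fixed locus is therefore smooth over $\CC[[s]]$, and it is projective by properness of the relative Hitchin map. The integers $n_i$ are constant on the connected components of this fixed locus. Applying \eqref{eq: BB} to both fibres, we find $\Vol([\mathbf M_K])=[M]$. Hence \eqref{eq: over K} specialises to \eqref{eq: main}.

Finally, by Lemma \ref{lem: evaluation}(ii), the series $H_r^{\mathrm{mot}}$ is the image of the Laurent polynomial $H_r^{\mathrm{univ}}$. So the image of \eqref{eq: main} in $\widehat K_0(\Chow)$ is the identity of Conjecture \ref{conj: Mozgovoy}.
\end{proof}

We turn to the logarithm defined by symmetric powers of varieties. The Grothendieck ring of stacks is $\cM[(\LL^n-1)^{-1}\mid n\geq1]$, and it maps to $\hM$ \cite{Eke25}. So an identity between classes of varieties that fails in $\hM$ also fails in that ring and in $\cM$. Theorem \ref{thm: failure intro} thus follows from the next statement.

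\begin{theorem}\label{thm: failure}
\leavevmode
\begin{itemize}
\item[(i)] Let $E_1$ and $E_2$ be non-isogenous elliptic curves without complex multiplication. Then \eqref{eq: lambda identity} fails in $\hM$ for $x=[E_1]$ and $y=[E_2]$.
\item[(ii)] Let $C$ be a generic curve of genus $g\geq2$, and let $p>0$. Then the image of $H_2^{\mathrm{var}}(t)$ in $\hM((t))$ is not a Laurent polynomial.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take the splitting involution $\tau=(1,-1)$ for $E_1\times E_2$. Both curves are $\tau$-split, and $[\Sym^2E_i]=(1+\LL)[E_i]$. By Lemma \ref{lem: split}, $\gamma_4$ is trivial on the right-hand side of \eqref{eq: lambda identity}. The left-hand side is $[\Sym^2(E_1\times E_2)]$, on which $\gamma_4$ is non-trivial by Proposition \ref{prop: symmetric square}.

(ii) For $a\in\cA((t))$, define
\[
\Delta(a)\coloneqq\sigma^2(\ev_C(a))-\ev_C(\sigma^2(a))\in\cM((t)).
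\]
The identity $\sigma^2(x+y)=\sigma^2(x)+xy+\sigma^2(y)$ holds for every pre-$\lambda$-structure, so $\Delta$ is additive. We also have $\Delta(qa)=\LL^2\Delta(a)$ and $\Delta(ta)=t^2\Delta(a)$.

By Lemma \ref{lem: evaluation}(i),
\[
\Delta(P(1))=[\Sym^2J]-\ev_C(\sigma^2(P(1))).
\]
Choose a splitting involution $\tau$ for $J$. The symmetric powers of $C$ are $\tau$-split, so $\gamma_4$ is trivial on $\ev_C(\cA)$ by Lemma \ref{lem: split}. Proposition \ref{prop: symmetric square} then shows that
\begin{equation}\label{eq: defect}
\Delta(P(1))\neq0\in\hM.
\end{equation}

The coefficient of $T^2$ in $\Log(1+f_1T+f_2T^2+\cdots)$ is $f_2-\sigma^2(f_1)$. In the universal version of \eqref{eq: definition of H}, we have $f_1=(-1)^pt^{1-g}Z(t)$. It follows that
\[
\ev_C(H_2^{\mathrm{univ}})-H_2^{\mathrm{var}}=(-1)^pt^{2-2g}(1-t)(1-\LL t)\,\Delta(Z(t)).
\]
Applying $\Delta$ to $(1-t)(1-qt)Z(t)=P(t)$ gives
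\[
(1-t^2)(1-\LL^2t^2)\,\Delta(Z(t))=\sum_{k=0}^{2g}\Delta(c_k)t^{2k}.
\]
Combining the last two equations, we obtain
\begin{equation}\label{eq: difference}
(1+t)(1+\LL t)\bigl(\ev_C(H_2^{\mathrm{univ}})-H_2^{\mathrm{var}}\bigr)=(-1)^pt^{2-2g}\sum_{k=0}^{2g}\Delta(c_k)t^{2k}.
\end{equation}
Suppose that $H_2^{\mathrm{var}}$ is a Laurent polynomial over $\hM$. Since $H_2^{\mathrm{univ}}$ is one as well, we may set $t=-1$ in each factor of \eqref{eq: difference}. The left-hand side becomes $0$ and the right-hand side becomes $(-1)^p\Delta(P(1))$. This contradicts \eqref{eq: defect}.
\end{proof}

\begin{remark}
Clearing denominators does not repair the formula. By \eqref{eq: difference}, the series $(1+t)(1+\LL t)H_2^{\mathrm{var}}(t)$ is a Laurent polynomial. By Theorem \ref{thm: main}, its value at $t=1$ in $\hM$ is
\[
2(1+\LL)\LL^{-e(2)}[M_N(2,d)]-(-1)^p\Delta(P(1)),
\]
and the last term is non-zero for a generic curve.
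\end{remark}

\end{document}
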